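\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Eventually stable unicritical polynomials]{Eventual stability of unicritical polynomials at every base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the factorization of $f^n(x)-\alpha$ over a number field $K$, where $f$ is a unicritical polynomial of degree $d$ and both $f$ and $\alpha$ vary. Let $d\geq 5$ be odd and different from $9$ and $15$. We prove that, outside finitely many conjugacy classes of $f$, the eventual stability conjecture of Jones and Levy holds at every non-periodic $\alpha\in K$. Sookdeo's conjecture on integral points in backward orbits follows for the same maps. The bound is uniform: if $f$ is not a power map and $\alpha$ has no preimage in $K$, then $f^n(x)-\alpha$ has at most $d^7$ irreducible factors for all $n$, apart from finitely many conjugacy classes of pairs $(f,\alpha)$. In every degree $d>45$ we show that each unicritical polynomial other than a power map is eventually stable at all base points outside finitely many orbits. Finally, in every degree $d\geq5$ there is an $N=N(K,d)$ such that the irreducibility of $f^N(x)-\alpha$ implies that of all $f^n(x)-\alpha$. The results are unconditional and need no hypothesis of good reduction.
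\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $f\in K[x]$ have degree $d\geq2$, and let $\alpha\in K$. Write $f^n$ for the $n$-fold composite of $f$ with itself. The absolute Galois group of $K$ permutes each of the sets $f^{-n}(\alpha)\subset\Qbar$, and its orbits correspond to the distinct irreducible factors of $f^n(x)-\alpha$. The most basic question about this action is whether the number of factors stays bounded.

\begin{definition}
The pair $(f,\alpha)$ is \textbf{stable over $K$} if $f^n(x)-\alpha$ is irreducible over $K$ for every $n\geq1$. It is \textbf{eventually stable over $K$} if the number of irreducible factors of $f^n(x)-\alpha$ over $K$, counted with multiplicity, is a bounded function of $n$.
\end{definition}

Eventual stability is an ingredient in finite-index theorems for arboreal Galois representations \cite{unicrit}, and it implies a finiteness theorem for integral points in backward orbits \cite{sookdeo}. It fails when $\alpha$ is periodic, and Jones and Levy conjectured that it holds otherwise \cite[Conjecture 1.2]{JL}. Tucker and Zhu \cite{TZ} recently observed that $x^d$ gives counterexamples, with $\alpha$ a root of unity, whenever $d$ is not a prime power. So power maps have to be set aside.

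The conjecture is open even for \textit{unicritical} polynomials, those of the form $A(x-\gamma)^d+B$. The known cases come from local arguments at a prime of good reduction. For $x^d+c$, the theorem of Jones and Levy \cite[Theorem 1.3]{JL} covers all non-periodic base points, but it requires $d$ to be a power of a prime $p$ and $c$ to be integral at a place above $p$. Hamblen, Jones, and Madhu \cite{HJM} treat $\alpha=0$ when $c$ has positive valuation at some prime. Ingram \cite{ingram} treats base points whose orbit is unbounded at a suitable prime.

In this article we use a global method. We call two pairs $(f,\alpha)$ and $(g,\beta)$ \textit{conjugate} if $g=\mu\circ f\circ\mu^{-1}$ and $\beta=\mu(\alpha)$ for some $\mu\in\Qbar[x]$ of degree one. Conjugacy of polynomials is defined in the same way, and a \textit{power map} is a conjugate of $x^d$. Our main result is the following.

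\begin{theorem}\label{main}
Let $K$ be a number field, and let $d\geq5$ be odd with $d\notin\{9,15\}$. Outside finitely many conjugacy classes, every unicritical $f\in K[x]$ of degree $d$ has the property that $(f,\alpha)$ is eventually stable over $K$ for all non-periodic $\alpha\in K$. In particular, $x^d+c$ has this property for all but finitely many $c\in K$.
\end{theorem}

We stress that the exceptional set does not depend on $\alpha$. The next result applies to the exceptional polynomials as well, and to all large even degrees.

\begin{theorem}\label{orbits}
Let $K$ be a number field, and suppose that $d$ is as in Theorem \ref{main} or that $d>45$. Let $f\in K[x]$ be unicritical of degree $d$, and not a power map. Then there is a finite set $B\subset K$ such that $(f,\alpha)$ is eventually stable over $K$ for every $\alpha\in K$ outside $\bigcup_{n\geq0}f^n(B)$.
\end{theorem}

If $\alpha=f^j(\beta)$ with $\beta\in K$, then $f^j(x)-\alpha$ has more than $j$ irreducible factors, so no single bound can hold for all $\alpha$. The survey \cite[Question 19.5]{trends} asks for a uniform bound when the base point has no rational preimage. We deduce Theorem \ref{main} from a bound of this kind.

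\begin{theorem}\label{uniform}
Let $K$ and $d$ be as in Theorem \ref{main}. Consider the pairs $(f,\alpha)$ such that $f\in K[x]$ is unicritical of degree $d$ and not a power map, $\alpha\in K$, and $f(x)-\alpha$ has no root in $K$. Outside finitely many conjugacy classes of such pairs, the number of irreducible factors of $f^n(x)-\alpha$ over $K$ is constant for $n\geq7$, and hence is at most $d^7$ for all $n$.

If moreover $d\geq120D^2$, then one finite set of classes suffices for all $K$ with $[K:\Q]\leq D$.
\end{theorem}

We also obtain a test for stability, with no parity condition on $d$.

\begin{theorem}\label{test}
Let $K$ be a number field and $d\geq5$. Consider the pairs $(f,\alpha)$ such that $f\in K[x]$ is unicritical of degree $d$ and $\alpha\in K$.
\begin{enumerate}
\item Outside finitely many conjugacy classes of pairs, if $f^2(x)-\alpha$ is irreducible over $K$, then $(f,\alpha)$ is stable over $K$.
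\item There is an $N=N(K,d)$ such that, for every pair, if $f^N(x)-\alpha$ is irreducible over $K$, then $(f,\alpha)$ is stable over $K$.
\item If $d\geq120D^2$, then one finite set of classes suffices in (1) for all $K$ with $[K:\Q]\leq D$.
\end{enumerate}
\end{theorem}

The closest earlier results concern the one-parameter family of pairs $(x^d+c,0)$. For odd $d$, Danielson and Fein \cite{DF} showed that only finitely many $c\in\Q$ make $x^d+c$ irreducible but unstable. Laishram, Sarma, and Sharma \cite{LSS} treat further degrees when $1/c\in\Z$, and Doyle and Hindes \cite{DH} treat large degrees over number fields assuming the $abc$ conjecture. For quadratic polynomials, Chamberlin et al.\ \cite{chamberlin} apply Faltings' theorem to one iterate and one critical point at a time. Part (1) of Theorem \ref{test} is false for $d=2$, since infinitely many monic quadratics over $\Q$ have an irreducible second iterate and a reducible third iterate \cite{illig}.

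Our proofs use Faltings' theorem, so they do not determine the exceptional sets. They also leave the conjecture of Jones and Levy open for the exceptional pairs. For even $d$ our method gives no uniformity in $f$ when $\alpha$ has a preimage of degree two over $K$, and we ask:

\begin{question}
Does the conclusion of Theorem \ref{main} hold for all $d\geq2$?
\end{question}

We end the introduction with a sketch of the method. Take $f(x)=wx^d+1$ and $a_n=f^n(0)$. Suppose that $f(x)-\alpha$ is irreducible, with root $\theta$, and that $f^{n+1}(x)-\alpha$ is the first reducible iterate. Capelli's lemma produces a $p$th power high in the tower of preimage fields, for some prime $p\mid d$. The usual next step is to take its norm to $K$. We stop at $K(\theta)$, as Jones \cite[Theorem 2.3]{itconst} and DeMark et al.\ \cite[Lemma 3.2]{DHJMSS} do for quadratic polynomials, and find that $1-\theta/a_n$ is a $p$th power in $K(\theta)$ up to a factor from $K$.

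The conjugates of this relation give a point on a generalized Fermat curve. Its field of definition varies with $f$ and $\alpha$, but Galois acts on it by cyclically shifting the coordinates. It therefore gives a point over $K(\mu_d)$ on the quotient by the shift, a curve that depends on none of $f$, $\alpha$, and $n$. This leaves finitely many values of $\theta/a_n$, and so finitely many fields $K(\theta)$. The same argument one level higher then leaves finitely many values of $a_n$, which bounds the height of $w$. Fermat curves independent of the parameter also appear in Zhang's proof of uniform boundedness of periodic points for $x^d+c$ \cite{zhang}, where they come from valuations of differences of preperiodic points. We do not use his results.

\section{Quotients of generalized Fermat curves}\label{curves}

Unless an affine model is indicated, curves are smooth, projective, geometrically irreducible, and defined over a number field. Gonality is taken over $\Qbar$. For an integer $E\geq1$, we call a curve \textit{$E$-finite} if, for every number field $k$ over which it is defined, it has only finitely many points of degree at most $E$ over $k$. We use the following two theorems.
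\begin{itemize}
\item (Faltings \cite{faltings}) A curve of genus at least $2$ is $1$-finite.
\item (Frey \cite{frey}) A curve of gonality greater than $2E$ is $E$-finite.
\end{itemize}
We also use Noether's theorem that a smooth plane curve of degree $m\geq2$ has gonality $m-1$. For other curves, the following standard observation is enough.

\begin{lemma}\label{fixed}
Let $\iota$ be an automorphism of a curve $C$ with at least $r\geq1$ fixed points, and let $\phi:C\to\PP^1$ be a morphism with $\phi\circ\iota\neq\phi$. Then $\deg\phi\geq r/2$.
\end{lemma}

\begin{proof}
After a change of coordinate on $\PP^1$, we may assume that $\phi$ has no pole at the $r$ fixed points. The non-zero function $\phi\circ\iota-\phi$ vanishes at each of them, and it has at most $2\deg\phi$ poles.
\end{proof}

Let $e\geq3$ and $m\geq2$, and fix a primitive $e$th root of unity $\zeta$. Index the coordinates of $\PP^{e-1}$ by $\Z/e\Z$. Let $F=F_{e,m}$ be the set of points $(Y_j)$ for which there are $A,B$ with
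\begin{equation}\label{fermat}
Y_j^m=A-\zeta^jB\qquad\text{for all } j\in\Z/e\Z,
\end{equation}
and define $z:F\to\PP^1$ by $z=B/A$.

Thus $F$ is the inverse image of a line under the coordinatewise $m$th power map. The line meets the coordinate hyperplanes transversally at distinct points, so $F$ is smooth. The $e-1$ functions $(1-\zeta^jz)/(1-z)$ with $j\neq0$ are independent modulo $m$th powers in $\Qbar(z)$. Hence $F$ is geometrically irreducible, and $z$ is a Galois cover of degree $m^{e-1}$ over $\Qbar$. Its group multiplies the coordinates by $m$th roots of unity. It is branched exactly over $\mu_e$, with ramification index $m$.

The shift $\sigma:(Y_j)\mapsto(Y_{j+1})$ is an automorphism of $F$ of order $e$, and $z\circ\sigma=\zeta z$. We set
\[
X_{e,m}=F_{e,m}/\langle\sigma\rangle,\qquad t=z^e:X_{e,m}\to\PP^1.
\]
Both are defined over $\Q(\zeta)$. Since $z^e:F\to\PP^1$ is unramified outside $\{0,1,\infty\}$, so is $t$.

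\begin{proposition}\label{geometry}
Let $e\geq3$ and $m\geq2$.
\begin{enumerate}
\item The gonality of $X_{e,m}$ is at least $m^{e-2}/(2e)$. In particular, $X_{e,m}$ is $E$-finite if $m^{e-2}>4eE$.
\item The genus of $X_{e,m}$ is at least $2$ if $e\geq6$, or if $e=5$ and $m\geq3$, or if $m\geq5$.
\end{enumerate}
\end{proposition}

\begin{proof}
A non-constant function of degree $\delta$ on $X_{e,m}$ pulls back to a $\sigma$-invariant function $\phi$ of degree $e\delta$ on $F$. Let $\iota$ multiply $Y_0$ by a primitive $m$th root of unity. It fixes the $m^{e-2}$ points with $Y_0=0$. If $\phi\circ\iota\neq\phi$, then Lemma \ref{fixed} gives $e\delta\geq m^{e-2}/2$. Otherwise $\phi$ is invariant under all $\sigma^j\iota\sigma^{-j}$. These generate the Galois group of $z$, so $e\delta\geq m^{e-1}$. This proves (1).

A curve of genus at most $1$ has gonality at most $2$, so (2) holds whenever $m^{e-2}>4e$. Two cases remain. Let $g$ be the genus of $X_{e,m}$.

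If $e=3$ and $m\geq5$, then $F$ is a smooth plane curve of degree $m$, and $\sigma$ has only three fixed points in $\PP^2$. The Riemann--Hurwitz formula gives $10\leq m(m-3)\leq3(2g-2)+6$, so $g\geq2$.

If $(e,m)=(6,2)$, then $2g(F)-2=32(-2+6/2)=32$. For $i\in\{1,2,3\}$, a fixed point of $\sigma^i$ has $z\in\{0,\infty\}$ and satisfies $Y_{j+i}=\kappa Y_j$ for some $\kappa$ with $\kappa^{6/i}=1$. By \eqref{fermat}, we have $\kappa^2=1$ if $z=0$, and $\kappa^2=\zeta^i$ if $z=\infty$. For each $i$ there are exactly two such pairs $(z,\kappa)$, and each gives $2^{i-1}$ points. So $\sigma^{\pm1}$, $\sigma^{\pm2}$, and $\sigma^3$ have $2$, $4$, and $8$ fixed points respectively. Hence $32=6(2g-2)+20$, and $g=2$.
\end{proof}

Points on these curves arise from the following numbers.

\begin{definition}
Let $L$ be a number field. We call $\theta\in\Qbar^\times$ a \textbf{radical of degree $e$ over $L$} if $\theta^e\in L$ and $[L(\theta):L]=e$. Such a radical is \textbf{$m$-exceptional} if $1-\theta=\lambda y^m$ for some $\lambda\in L^\times$ and $y\in L(\theta)$.
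\end{definition}

Recall from Kummer theory that if $\mu_d\subset L$ and $\theta^d\in L^\times$, then $\theta$ is a radical over $L$ of degree dividing $d$.

\begin{proposition}\label{radicals}
If $\theta$ is an $m$-exceptional radical of degree $e\geq3$ over $L$, then
\[
\theta^e\in t\bigl(X_{e,m}(L(\mu_e))\bigr).
\]
Consequently, if $X_{e,m}$ is $E$-finite and $k$ is a number field, then there are only finitely many such $\theta$ as $L$ ranges over the extensions of $k$ of degree at most $E$.
\end{proposition}

\begin{proof}
Write $1-\theta=\lambda g(\theta)^m$ with $g\in L[x]$. Each $\zeta^j\theta$ is a conjugate of $\theta$ over $L$, so $1-\zeta^j\theta=\lambda g(\zeta^j\theta)^m$. Therefore $P=(g(\zeta^j\theta))_j$ is a point of $F$ with $z(P)=\theta$. An automorphism of $\Qbar$ over $L(\mu_e)$ sends $\theta$ to $\zeta^i\theta$ for some $i$, and then it sends $P$ to $\sigma^iP$. So the image of $P$ on $X_{e,m}$ is defined over $L(\mu_e)$. The second assertion follows because $[L(\mu_e):k(\mu_e)]\leq E$.
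\end{proof}

A similar construction gives the next lemma, which we need when the critical point of $f$ is periodic.

\begin{lemma}\label{belyi}
Let $C$ be a curve of genus at least $2$ over a number field $k$, let $u:C\to\PP^1$ be a non-constant morphism over $k$ that is unramified outside $\{0,1,\infty\}$, and let $e\geq1$. Then only finitely many $\theta\in\Qbar$ satisfy both $\theta^e\in k$ and $\theta\in u(C(k(\theta)))$.
\end{lemma}

\begin{proof}
We may enlarge $k$ so that it contains $\mu_e$. Treating the divisors of $e$ separately, we need only consider radicals $\theta$ of degree $e$ with $\theta^e\neq1$. Let $\zeta$ generate $\mu_e$. Put $U=\PP^1\setminus\{0,1,\infty\}$ and $U'=\{y:y^e\in U\}$, and let
\[
T=\{(y,P_0,\dots,P_{e-1})\in U'\times C^e: u(P_j)=\zeta^jy\text{ for all }j\}.
\]
This is a finite \'etale cover of $U'$, possibly disconnected. The automorphism $\rho:(y,(P_j))\mapsto(\zeta y,(P_{j+1}))$ has order $e$ and lifts a generator of the Galois group of $U'\to U$. Hence $V=T/\langle\rho\rangle$ is a finite \'etale cover of $U$, and $T=V\times_UU'$.

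Suppose that $\theta=u(P)$ with $P\in C(k(\theta))$. Let $\tau$ be the generator of $\Gal(k(\theta)/k)$ with $\tau\theta=\zeta\theta$. Then $\tau$ and $\rho$ have the same effect on the point $(\theta,(\tau^jP)_j)$ of $T$, so its image is a $k$-point of $V$ above $\theta^e$. By Faltings' theorem, it suffices to show that every geometric component $V_0$ of $V$ has genus at least $2$.

Let $\delta$ be the degree of $V_0$ over $U$. The inverse image $T_0\subseteq T$ of $V_0$ has degree $\delta$ over $U'$. Pass to smooth completions. Then $P_0:T_0\to C$ is finite of degree $\delta/\deg u$. For $b\in\{0,1,\infty\}$, every point of $V_0$ above $b$ is the image of a point of $T_0$ with $y=b$. So the number $s$ of points of $V_0$ above $\{0,1,\infty\}$ satisfies
\[
s\leq\frac{\delta}{\deg u}\,\#u^{-1}(\{0,1,\infty\}).
\]
Applying the Riemann--Hurwitz formula to $V_0$ and to $C$, we obtain
\[
2g(V_0)-2=\delta-s\geq\frac{\delta}{\deg u}\,(2g(C)-2)>0.\qedhere
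\]
\end{proof}

\section{The proof of Theorem \ref{test}}\label{stability}

Let $f\in K[x]$ be unicritical of degree $d$. Its critical point $\gamma$ lies in $K$, and $f$ is a power map precisely when $f(\gamma)=\gamma$. Otherwise there is a unique affine change of coordinate taking $\gamma$ to $0$ and $f(\gamma)$ to $1$. It is defined over $K$, and it turns $f$ into
\[
f_w(x)=wx^d+1,\qquad w\in K^\times.
\]
Apart from power maps, the conjugacy classes of pairs over $K$ are therefore indexed by $(w,\alpha)\in K^\times\times K$, and conjugate pairs have the same factorization behavior over $K$. For $x^d+c$ with $c\neq0$ we have $w=c^{d-1}$. We write $a_n=f_w^n(0)$, so that
\begin{equation}\label{andef}
a_1=1,\qquad a_n=wa_{n-1}^d+1\quad\text{for } n\geq2.
\end{equation}
Let $h$ denote the absolute logarithmic Weil height.

\begin{lemma}\label{height}
For every $n\geq2$ we have $h(w)\leq h(a_n)+\log2$.
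\end{lemma}

\begin{proof}
Suppose that $|\cdot|$ is non-archimedean and $|w|>1$. Then $|a_j|\geq1$ implies $|a_{j+1}|\geq|w|$, so $|a_n|\geq|w|$ by induction. Suppose that $|\cdot|$ is archimedean and $|w|\geq2$. Then $|a_j|\geq1$ implies $|a_{j+1}|\geq|w|-1\geq|w|/2\geq1$, so $|a_n|\geq|w|/2$. Summing over all places gives the lemma.
\end{proof}

We use two classical results of Capelli. First, if $g$ is irreducible over a field $M$ and $g(\beta)=0$, then $g\circ f$ is irreducible over $M$ if and only if $f(x)-\beta$ is irreducible over $M(\beta)$. Second, a binomial $x^d-b$ is reducible over $M$ if and only if $b$ is a $p$th power in $M$ for some prime $p\mid d$, or $4\mid d$ and $b=-4y^4$ with $y\in M$ \cite[Chapter VI, Theorem 9.1]{lang}.

\begin{lemma}\label{norm}
Let $M$ be a number field containing $w$ and $\theta$, and let $n\geq1$. Suppose that $f_w^{n-1}(x)-\theta$ is irreducible over $M$ and $f_w^n(x)-\theta$ is reducible over $M$. Then
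\[
a_n-\theta=\pm w^iy^p
\]
for some prime $p\mid d$, some $i\in\Z$, and some $y\in M$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root of $f_w^{n-1}(x)-\theta$. Then $x^d-(\beta-1)/w$ is reducible over $M(\beta)$. Since $4y^4$ is a square, in both cases of the binomial criterion we have $1-\beta=\pm wy_0^p$ for a prime $p\mid d$ and some $y_0\in M(\beta)$. The minimal polynomial of $\beta$ over $M$ is $f_w^{n-1}(x)-\theta$ divided by a power of $w$, and its value at $1$ is $N_{M(\beta)/M}(1-\beta)$. As $f_w^{n-1}(1)=a_n$, taking norms proves the lemma.
\end{proof}

All of our theorems rest on the following proposition.

\begin{proposition}\label{key}
Let $k$ be a number field, and let $d\geq5$, $e\geq3$, and $E\geq1$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $E=1$, and $X_{e,p}$ has genus at least $2$ for every prime $p\mid d$;
\item[(ii)] $p^{e-2}>4eE$ and $p^{d-2}>4deE$ for every prime $p\mid d$.
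\end{enumerate}
Then there are finite sets $Z,W\subset\Qbar$ with the following property. Let $L/k$ have degree at most $E$, let $w\in L^\times$, and let $\theta$ be a radical of degree $e$ over $L$. If $(f_w,\theta)$ is not stable over $L(\theta)$, then $\theta\in Z$. If in addition $f_w(x)-\theta$ is irreducible over $L(\theta)$, then $w\in W$.
\end{proposition}

\begin{proof}
All finite sets in this proof depend only on $k$, $d$, $e$, and $E$. Let $p\mid d$ be prime. By Proposition \ref{geometry}, the curve $X_{d,p}$ has genus at least $2$, and in case (ii) it is $eE$-finite. In both cases, $X_{e,p}$ and $X_{d,p}$ are $E$-finite.

Put $M=L(\theta)$, and let $n\geq1$ be minimal such that $f_w^n(x)-\theta$ is reducible over $M$. If $a_n\neq0$, then Lemma \ref{norm} shows that $\theta/a_n$ is a $p$-exceptional radical of degree $e$ over $L$, for some prime $p\mid d$. By Proposition \ref{radicals}, there is a finite set $Z_0$ such that
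\begin{equation}\label{levelone}
\theta/a_n\in Z_0\qquad\text{if } a_n\neq0.
\end{equation}
Since $a_1=1$, this settles the case $n=1$.

Assume now that $n\geq2$, that is, $f_w(x)-\theta$ is irreducible over $M$. Let $\theta'$ be one of its roots. Then $\theta'$ is a radical of degree $d$ over $M$, with $w(\theta')^d=\theta-1$. By Capelli's lemma, $f_w^{n-2}(x)-\theta'$ is irreducible over $M(\theta')$ and $f_w^{n-1}(x)-\theta'$ is not. If $a_n\neq1$, then $a_{n-1}\neq0$, and Lemma \ref{norm} shows that $\theta'/a_{n-1}$ is a $q$-exceptional radical of degree $d$ over $M$, for some prime $q\mid d$. From \eqref{andef} and Proposition \ref{radicals} we obtain
\begin{equation}\label{leveltwo}
\frac{\theta-1}{a_n-1}=\Bigl(\frac{\theta'}{a_{n-1}}\Bigr)^d\in t\bigl(X_{d,q}(M(\mu_d))\bigr)\qquad\text{if } a_n\neq1.
\end{equation}
We claim that $(a_n,\theta)$ lies in a finite set. If $a_n=1$, this follows from \eqref{levelone}.

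Suppose that $a_n\notin\{0,1\}$, and fix the value $z=\theta/a_n\in Z_0$. Then $M=L(z)$, so $M(\mu_d)$ has degree at most $E$ over the fixed field $k(z,\mu_d)$. By \eqref{leveltwo}, there are finitely many possibilities for $(za_n-1)/(a_n-1)$. Since $z\notin L$, we have $z\neq1$, so this expression is a non-constant M\"obius function of $a_n$. This leaves finitely many possibilities for $a_n$, and hence for $\theta=za_n$.

Suppose finally that $a_n=0$. Then \eqref{leveltwo} says that $1-\theta$ lies in $t(X_{d,q}(M(\mu_d)))$. In case (i) we have $M=k(\theta)$, and we apply Lemma \ref{belyi} over $k(\mu_d)$ with $u=1-t$. In case (ii) we use that $[M:k]\leq eE$ and that $X_{d,q}$ is $eE$-finite. Either way $\theta$ lies in a finite set, and the claim is proved.

By the claim and Lemma \ref{height}, the height of $w$ is bounded. Its degree is bounded too, so $w$ lies in a finite set by Northcott's theorem.
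\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Suppose that $f^2(x)-\alpha$ is irreducible over $K$. If $f$ is a power map, then after a translation $f(x)=Ax^d$. In this case $f^n(x)-\alpha$ is a constant multiple of $x^{d^n}-\alpha A^{-s_n}$, where $s_n=1+d+\dots+d^{n-1}$. For $n\geq2$ we have $s_n\equiv s_2\pmod{d^2}$, and $4\mid d^n$ if and only if $4\mid d^2$. The binomial criterion therefore gives the same answer for all $n\geq2$, and $(f,\alpha)$ is stable.

Otherwise we may assume that $f=f_w$. A root $\theta$ of $f(x)-\alpha$ is a radical of degree $d$ over $K$, and $f(x)-\theta$ is irreducible over $K(\theta)$. If $(f,\alpha)$ is not stable over $K$, then $(f,\theta)$ is not stable over $K(\theta)$. Apply case (i) of Proposition \ref{key} with $k=K$ and $e=d$. It leaves finitely many possibilities for $(w,\theta)$, and hence for $(w,\alpha)=(w,f_w(\theta))$. This proves (1).

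For (2), take $N\geq2$ to be at least the index of the first reducible iterate in each of the finitely many exceptional classes. For (3), use case (ii) of Proposition \ref{key} with $k=\Q$, $e=d$, and $E=D$. It applies because $2^{d-2}>d^3\geq4d^2D$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}}\label{odd}

We now allow the first few iterates to factor. Given $w\in K^\times$, we call $\beta\in\Qbar$ \textit{good over $K$} if $(f_w,\beta)$ is stable over $K(\beta)$. A point that is good over a finite extension of $K$ is good over $K$. Capelli's lemma gives two further facts. Every preimage of a good point is good. Also, if $\alpha\in K$ and every point of $f_w^{-j}(\alpha)$ is good, then $f_w^n(x)-\alpha$ has the same number of irreducible factors over $K$ for all $n\geq j$.

Until the end of the proof of Theorem \ref{uniform}, we fix a number field $k$, an odd integer $d$, and an integer $D\geq1$ such that
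\begin{equation}\label{range}
D=1,\ d\geq5,\ d\notin\{9,15\}\qquad\text{or}\qquad d\geq120D^2.
\end{equation}
The letter $K$ denotes an arbitrary extension of $k$ of degree at most $D$.

\subsection{The first irrational preimage}

\begin{lemma}\label{leave}
Assume that $\mu_d\subset k$. There is a finite set $Z_k\subset\Qbar\setminus\{0,1\}$, independent of $K$ and of $w\in K^\times$, with the following property. If
\[
f_w(\theta')=\theta,\qquad\theta\notin K,\qquad f_w(\theta)\in K,
\]
then $\theta'$ is good over $K$, or one of $\theta$ and $\theta'$ lies in $Z_k$.
\end{lemma}

\begin{proof}
By Kummer theory, $\theta$ is a radical of some degree $e\mid d$ over $K$, and $\theta'$ is a radical of some degree $e'\mid d$ over $K(\theta)$. We have $e\geq3$ because $d$ is odd. We may treat each pair $(e,e')$ separately. Put $m=d/e'$. Then
\begin{equation}\label{mpower}
1-\theta=-wy^m,\qquad\text{where } y=(\theta')^{e'}\in K(\theta).
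\end{equation}
So $\theta$ is $m$-exceptional if $m\geq2$. If moreover $X_{e,m}$ is $D$-finite, then $\theta$ lies in a finite set by Proposition \ref{radicals}, and we are done.

Assume the first alternative in \eqref{range}. If $e\geq5$, then case (i) of Proposition \ref{key} shows that $\theta$, and hence $\theta'$, is good unless $\theta$ lies in a finite set. Suppose that $e=3$, so that $d\geq21$. If $m\geq5$, then $X_{3,m}$ is $1$-finite and we are done. Otherwise $m\leq3$ and $e'\geq7$. Then $3^{e'-2}>12e'$ and $3^{d-2}>12de'$, so case (ii) of Proposition \ref{key} applies to $\theta'$, with $L=K(\theta)$ and $E=3$. Thus $\theta'$ is good unless it lies in a finite set.

Assume the second alternative. If $m>12D$, then $m^{e-2}>4eD$, so $X_{e,m}$ is $D$-finite and we are done. Otherwise $d\leq12De'$, and so $e'\geq10D$. With $E=dD$ we have
\[
4e'E\leq48(e')^2D^2\leq0.48\,(e')^4<3^{e'-2}\qquad\text{and}\qquad4de'E\leq d^4<3^{d-2}.
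\]
So case (ii) of Proposition \ref{key} again applies to $\theta'$, with $L=K(\theta)$.

Neither $\theta$ nor $\theta'$ lies in $K$, so we may remove $0$ and $1$ from the resulting finite set.
\end{proof}

\subsection{The exceptional radicals}

The set $Z_k$ is finite, but each of its points can occur for infinitely many $w$. The next lemma deals with these one-parameter families.

\begin{lemma}\label{fixedbase}
Let $z\in\Qbar\setminus\{1\}$. There is a finite set $W_z\subset\Qbar$, independent of $K$, such that for $w\in K^\times\setminus W_z$ every point of $f_w^{-4}(z)$ is good over $K$.
\end{lemma}

\begin{proof}
Replacing $k$ by $k(z,\mu_d)$ and $K$ by $K(z,\mu_d)$, we may assume that $k$ contains $z$ and $\mu_d$. Suppose that $\beta_4\in f_w^{-4}(z)$ is not good, and put $\beta_i=f_w^{4-i}(\beta_4)$, so that $\beta_0=z$.

Suppose first that $\beta_3\notin K$. Let $j\in\{1,2,3\}$ be minimal with $\beta_j\notin K$. Since $\beta_{j+1}$ is not good, Lemma \ref{leave} gives an $i\in\{j,j+1\}$ with $\beta_i\in Z_k$. For fixed $\beta\neq0$ and $i\geq1$, the expression $f_w^i(\beta)$ is a non-constant polynomial in $w$. So the equation $f_w^i(\beta_i)=z$ leaves finitely many $w$.

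Suppose now that $\beta_3\in K$. We have $w\beta_1^d=z-1\neq0$. Put $s=\beta_2/\beta_1$ and $y=\beta_3/\beta_1$. Then
\[
\beta_1=(z-1)s^d+1\qquad\text{and}\qquad\beta_2=(z-1)y^d+1.
\]
Since $\beta_2=s\beta_1$, the pair $(s,y)$ is a $K$-point of the affine curve
\[
(z-1)y^d=H(s),\qquad\text{where } H(s)=(z-1)s^{d+1}+s-1.
\]
We have $(d+1)H-sH'=ds-(d+1)$. Hence $\gcd(H,H')$ has degree at most one, and $H$ has at least $d-1$ simple roots. So the curve is geometrically irreducible, and on its smooth projective model $C$ the map $s$ is totally ramified at $d-1$ points or more. This gives
\[
2g(C)-2\geq(d-1)^2-2d>0.
\]
These $d-1$ points are fixed when $y$ is multiplied by a primitive $d$th root of unity, and a non-constant function invariant under this automorphism has degree at least $d$. By Lemma \ref{fixed}, the gonality of $C$ is at least $(d-1)/2$. Thus $C$ is $D$-finite under either alternative in \eqref{range}. This leaves finitely many values of $s$, hence of $\beta_1$, and hence of $w=(z-1)/\beta_1^d$.
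\end{proof}

We can now prove Theorem \ref{uniform}. We restate it in normal form; its two assertions are the cases $(k,D)=(K,1)$ and $k=\Q$.

\begin{theorem}\label{uniform2}
Assume \eqref{range}. There is a finite set $\Sigma\subset\Qbar^2$ with the following property. Let $[K:k]\leq D$, let $(w,\alpha)\in(K^\times\times K)\setminus\Sigma$, and suppose that $f_w(x)-\alpha$ has no root in $K$. Then every point of $f_w^{-7}(\alpha)$ is good over $K$.
\end{theorem}

\begin{proof}
Put $k'=k(\mu_d)$ and $K'=K(\mu_d)$, so that $[K':k']\leq D$. Suppose that $f_w(x)-\alpha$ has no root in $K$ and that $\alpha_7\in f_w^{-7}(\alpha)$ is not good over $K$. Put $\alpha_i=f_w^{7-i}(\alpha_7)$. None of these points is good over $K$ or over $K'$. We claim that one of $\alpha_1,\alpha_2,\alpha_3$ lies in a finite set $Z^*\subset\Qbar\setminus\{1\}$ that depends only on $k$, $d$, and $D$.

If $\alpha_2\notin K'$, let $j\in\{1,2\}$ be minimal with $\alpha_j\notin K'$. By Lemma \ref{leave}, one of $\alpha_j$ and $\alpha_{j+1}$ lies in $Z_{k'}$.

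Suppose instead that $\alpha_2\in K'$. Put $b=\alpha_1^d=(\alpha-1)/w$ and $r=[K(\alpha_1):K]$. By hypothesis $b$ is not a $d$th power in $K$, while $b^r=N_{K(\alpha_1)/K}(\alpha_1)^d$. Hence $\gcd(r,d)>1$, and so $r\geq3$. Choose $\tau_1,\tau_2\in\Gal(K'/K)$ such that $\tau_i\alpha_1=\eta_i\alpha_1$, with $\eta_1,\eta_2\in\mu_d\setminus\{1\}$ distinct. Since $w\alpha_2^d=\alpha_1-1\neq0$, the elements $y_i=\tau_i(\alpha_2)/\alpha_2$ of $K'$ satisfy $y_i^d=(\eta_i\alpha_1-1)/(\alpha_1-1)$. Therefore
\[
\frac{y_1^d-1}{\eta_1-1}=\frac{y_2^d-1}{\eta_2-1}=\frac{\alpha_1}{\alpha_1-1}.
\]
As $\eta_1\neq\eta_2$, the first equality defines a smooth plane curve of degree $d$ over $k'$. Its gonality is $d-1>2D$, so it is $D$-finite. There are finitely many choices of $(\eta_1,\eta_2)$, and the second equality recovers $\alpha_1$ from $(y_1,y_2)$. This proves the claim.

Let $z=\alpha_i\in Z^*$ with $i\leq3$. The point $\alpha_{i+4}$ of $f_w^{-4}(z)$ is not good, so $w\in W_z$ by Lemma \ref{fixedbase}. Since $\alpha=f_w^i(z)$, there are finitely many possibilities for $(w,\alpha)$.
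\end{proof}

\subsection{Arbitrary base points}

The following reduction holds in every degree $d\geq2$.

\begin{lemma}\label{leaves}
Let $K$ be a number field containing $\mu_d$, let $w\in K^\times$, and let $\alpha\in K$ be non-periodic for $f=f_w$. If $(f,\alpha)$ is not eventually stable over $K$, then there are $\beta\in K$ and $j\geq0$ such that $f^j(\beta)=\alpha$, the polynomial $f(x)-\beta$ has no root in $K$, and $(f,\beta)$ is not eventually stable over $K$.
\end{lemma}

\begin{proof}
The iterated preimages of $\alpha$ have bounded height \cite[Section 3.4]{silverman}, so only finitely many lie in $K$. Each lies in $f^{-j}(\alpha)$ for just one $j$, because $\alpha$ is not periodic. Hence $f^{-n}(\alpha)\cap K$ is empty for large $n$.

For $\beta\in K$, the polynomial $f(x)-\beta$ either splits over $K$ or has no root in $K$. Splitting repeatedly, we obtain a finite list of pairs $(\beta_i,j_i)$ such that $\beta_i\in K$ has no preimage in $K$, $f^{j_i}(\beta_i)=\alpha$, and $f^n(x)-\alpha$ is a constant multiple of $\prod_i(f^{n-j_i}(x)-\beta_i)$ for all large $n$. The pairs $(f,\beta_i)$ therefore cannot all be eventually stable.
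\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Eventual stability over $K(\mu_d)$ implies eventual stability over $K$, so we may assume that $\mu_d\subset K$. The power maps form one conjugacy class, which we discard. If $(f_w,\alpha)$ is not eventually stable for some non-periodic $\alpha\in K$, let $\beta$ be as in Lemma \ref{leaves}. Then $(w,\beta)$ lies in the finite set $\Sigma$ given by Theorem \ref{uniform2} for $(k,D)=(K,1)$. This leaves finitely many $w$. The last assertion follows because $w=c^{d-1}$ for $x^d+c$.
\end{proof}

\section{The case of a fixed polynomial and the proof of Theorem \ref{orbits}}\label{even}

When $d$ is even, the first irrational preimage can be quadratic, and the construction of Section \ref{curves} gives no restriction. Once $w$ is fixed, an ordinary Fermat curve takes its place.

\begin{proposition}\label{fixedmap}
Let $d>45$, let $K$ be a number field containing $\mu_d$, and fix $w\in K^\times$. For all but finitely many $\beta\in K$ such that $f_w(x)-\beta$ has no root in $K$, every point of $f_w^{-2}(\beta)$ is good over $K$.
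\end{proposition}

\begin{proof}
Suppose that $\theta'\in f_w^{-2}(\beta)$ is not good, and put $\theta=f_w(\theta')$. Define $e$, $e'$, $m$, and $y$ as in the proof of Lemma \ref{leave}. Then $e\geq2$ and \eqref{mpower} holds. Since $w$ is fixed, it suffices to show that $\theta$ or $\theta'$ lies in a finite set.

If $e\geq6$, this follows from case (i) of Proposition \ref{key}, applied to $\theta$.

If $e\leq5$ and $m\leq5$, then $e'\geq10$. Hence $2^{e'-2}>20e'$ and $2^{d-2}>20de'$. Case (ii) of Proposition \ref{key} then applies to $\theta'$, with $L=K(\theta)$ and $E=5$.

If $3\leq e\leq5$ and $m\geq6$, then $\theta$ is $m$-exceptional and $X_{e,m}$ has genus at least $2$. So Proposition \ref{radicals} applies.

Finally, suppose that $e=2$ and $m\geq6$. Let $\bar y$ be the image of $y$ under the non-trivial automorphism of $K(\theta)/K$. Adding \eqref{mpower} to its conjugate gives
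\[
w(y^m+\bar y^{\,m})=-2.
\]
So $(y,\bar y)$ is a point of degree at most $2$ over $K$ on a fixed smooth plane curve of degree $m$. This curve has gonality $m-1>4$, and hence is $2$-finite. Thus $\theta=1+wy^m$ lies in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
We may assume that $f=f_w$. Let $B'$ be the set of $\beta\in K(\mu_d)$ that have no preimage in $K(\mu_d)$ and for which $(f,\beta)$ is not eventually stable over $K(\mu_d)$. It is finite, by Theorem \ref{uniform2} if $d$ is as in Theorem \ref{main} and by Proposition \ref{fixedmap} if $d>45$. By Lemma \ref{leaves}, if $\alpha\in K$ and $(f,\alpha)$ is not eventually stable over $K$, then $\alpha$ is periodic or lies in the forward orbit of a point of $B'$.

There are finitely many periodic points in $K$, by Northcott's theorem. Let $B$ consist of these points, together with the first $K$-rational point, if there is one, in the forward orbit of each point of $B'$.
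\end{proof}

\section{Applications to backward orbits and integral parameters}\label{applications}

Let $S$ be a finite set of places of $K$ that includes the archimedean ones. A point $\beta\in\PP^1(\Qbar)$ is \textit{$S$-integral relative to} $P\in\PP^1(K)$ if $\beta$ and $P$ have different reductions at every prime of $K(\beta)$ not above $S$. Sookdeo \cite[Conjecture 1.2]{sookdeo} conjectured that a backward orbit contains only finitely many such points when $P$ is not preperiodic. He proved this for the backward orbit of $\alpha$ whenever $(f,\alpha)$ is eventually stable; see \cite[Theorems 2.5 and 2.6]{sookdeo}, or \cite[Theorem 3.1]{JL} for this formulation.

\begin{corollary}\label{integral}
Let $K$ and $d$ be as in Theorem \ref{main}. Outside finitely many conjugacy classes, every unicritical $f\in K[x]$ of degree $d$ has the following property. For every $S$, every $\alpha\in K$, and every non-preperiodic $P\in K$, only finitely many points of $\bigcup_{n\geq0}f^{-n}(\alpha)$ are $S$-integral relative to $P$.
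\end{corollary}

\begin{proof}
Discard the classes that are exceptional in Theorem \ref{main} for the field $K(\mu_d)$. If $\alpha$ is not periodic, Sookdeo's theorem applies directly. If $\alpha$ is periodic, we argue as in \cite[Section 3.1]{JL}. The backward orbit of $\alpha$ is the union of its cycle and the backward orbits of the finitely many non-periodic preimages of that cycle. Each point of the cycle has one preimage in $K$, so all of its preimages lie in $K(\mu_d)$. Sookdeo's theorem applies over $K(\mu_d)$ to each of the non-periodic ones.
\end{proof}

Where eventual stability is already known, the exceptions in Theorem \ref{uniform} can be absorbed into the constant.

\begin{corollary}
Let $K$ be a number field with ring of integers $\mathcal{O}_K$, and let $d\geq5$ be a power of an odd prime, with $d\neq9$. There is a constant $\kappa(K,d)$ with the following property. If $f(x)=x^d+c$ with $c\in\mathcal{O}_K\setminus\{0\}$, and if $\alpha\in K$ is such that $\alpha-c$ is not a $d$th power in $K$, then $f^n(x)-\alpha$ has at most $\kappa(K,d)$ irreducible factors over $K$ for all $n\geq1$.
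\end{corollary}

\begin{proof}
Let $d$ be a power of $p$. By \cite[Theorem 1.3]{JL}, if $c$ is integral at a place above $p$, then $(f,\alpha)$ is eventually stable for every non-periodic $\alpha\in K$. Our $\alpha$ has no preimage in $K$, so it is not periodic. Thus each of the finitely many exceptional classes of Theorem \ref{uniform} that occurs in this family has a bound on its number of factors. Take $\kappa(K,d)$ to be the maximum of these bounds and $d^7$.
\end{proof}

\end{document}
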